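\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qo}{\mathcal Q^{odd}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Isospectral sets of the discrete 1D Schr\"odinger operator with small odd potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $q$ be an odd potential of period $2k$ for the discrete Schr\"odinger operator on $\Z$. Korotyaev and Kutsenko proved that, for small $q$ in a generic direction, exactly $2^k$ odd potentials have the same spectrum as $q$. We give a short proof, based on two terms of a determinant and the contraction principle. It applies whenever all sine coefficients of $q$ exceed $C(k)\|q\|^2$ in modulus, and it produces the $2^k$ potentials by iteration.
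\end{abstract}

\section{Introduction and main results}

Let $(Ly)_j=y_{j-1}+y_{j+1}+q_jy_j$ be the Schr\"odinger operator on $l^2(\Z)$ with a real potential $q$ of period $2k$, $k\ge1$, and put $\|q\|^2=\sum_1^{2k}q_j^2$. Its monodromy matrix and Lyapunov function are
$$
M(\lambda,q)=\begin{pmatrix}\lambda-q_{2k}&-1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}\lambda-q_1&-1\\1&0\end{pmatrix},\qquad
\Delta(\lambda,q)=\Tr M(\lambda,q).
$$
Thus $\Delta$ is a polynomial in $(\lambda,q)$, monic of degree $2k$ in $\lambda$. From Floquet theory we use only the following facts, see \cite[Ch.~7]{Te}. The spectrum of $L$ is
$$
\sigma(q)=\{\lambda\in\R:\ |\Delta(\lambda,q)|\le2\}=\bigcup_{n=0}^{2k-1}[\lambda_n^+,\lambda_{n+1}^-],
$$
where $\lambda_0^+<\lambda_1^-\le\lambda_1^+<\dots<\lambda_{2k}^-$ are the zeros of $\Delta^2-4$, and $\Delta(\lambda_n^\pm,q)=2(-1)^n$. The zeros of $\Delta'=\partial\Delta/\partial\lambda$ are simple, and there is one of them, $\lambda_n=\lambda_n(q)$, in each interval $[\lambda_n^-,\lambda_n^+]$. At these points
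\begin{equation}\label{h}
\Delta(\lambda_n,q)=2(-1)^n\cosh h_n,\qquad h_n=h_n(q)\ge0,\qquad n=1,\dots,2k-1.
\end{equation}
The gap $(\lambda_n^-,\lambda_n^+)$ is open exactly when $h_n>0$. For $q=0$ we have $\Delta(2\cos t,0)=2\cos 2kt$, and the $n$-th gap shrinks to the point
$$
\lambda_n^0=\lambda_n(0)=\lambda_n^\pm(0)=-2\cos\frac{\pi n}{2k}.
$$

The heights $h_n$ go back to the work of Marchenko and Ostrovski \cite{MO} on the Hill operator; for periodic Jacobi matrices see \cite{KKu3}. For large discrete potentials with distinct values, isospectral sets were counted by Kappeler \cite{Ka} on lattices and by Saburova \cite{S} on periodic graphs. Complex potentials are treated in \cite{P}, \cite{CFK}. The weak coupling asymptotics of the gaps were studied by van Mouche \cite{vMou}. The count for small odd potentials is due to Korotyaev and Kutsenko, who announced it in \cite{KKu2} and proved it in \cite{KKu1}. We know of no other proof, and our goal is to give a simpler one.

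Let $\Qo$ be the space of real $2k$-periodic sequences with $q_{1-j}=-q_j$, $j\in\Z$. We identify it with $\R^k$ by means of the orthonormal coordinates given by the discrete sine transform,
\begin{equation}\label{hat}
\hat q_n=\frac{2^{-\delta_{k,n}/2}}{\sqrt k}\sum_{j=1}^{2k}q_j\sin\frac{(2j-1)\pi n}{2k},\qquad n=1,\dots,k.
\end{equation}
For $q\in\Qo$ the polynomial $\Delta(\cdot,q)$ is even (Lemma \ref{L1}). Hence $\lambda_{2k-n}=-\lambda_n$, $h_{2k-n}=h_n$, and only the first $k$ gaps need to be considered. Define the mappings $h,\Phi:\Qo\to\R^k$ by
$$
h=\{h_n\}_1^k,\qquad \Phi=\{\Phi_m\}_1^k,\qquad
\Delta(\lambda,q)=\lambda^{2k}+\sum_{m=1}^k\Phi_m(q)\lambda^{2(k-m)}.
$$
Writing $d$ for the derivative with respect to the potential, we put
$$
\cS=\{q\in\Qo:\ \det d\Phi(q)=0\},\qquad \Iso(q)=\{p\in\Qo:\ \sigma(p)=\sigma(q)\}.
$$

The two theorems below are numbered as in \cite{KKu1}. The first is a by-product and is not needed for the second.

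\begin{theorem}\label{T1}
For $n=1,\dots,k$ we have, as $q\to0$ in $\Qo$,
$$
(\lambda_n^\pm(q)-\lambda_n^0)^2=\frac{2^{\delta_{k,n}}}{4k}\hat q_n^2+O(\|q\|^3),\qquad
h_n^2(q)=\frac{2^{\delta_{k,n}}k}{4\sin^2\frac{\pi n}{2k}}\hat q_n^2+O(\|q\|^4).
$$
\end{theorem}

Next comes the main theorem of \cite{KKu1}, with part iii) in a stronger form.

\begin{theorem}\label{T2}
There is a constant $C=C(k)>0$ such that the following holds for every $q\in\Qo$.

\noindent i) The mapping $h$ is differentiable at $q$ with $\det dh(q)\ne0$ if and only if $q\notin\cS$.

\noindent ii) If $q\notin\cS$, then $h_1(q),\dots,h_k(q)$ are positive, so that every gap is open.

\noindent iii) If
\begin{equation}\label{cond}
\min_{1\le n\le k}|\hat q_n|>C\|q\|^2,
\end{equation}
then $q\notin\cS$, and $\Iso(q)$ consists of exactly $2^k$ potentials, one in each of the orthants $\{p:\ \nu_n\hat p_n>0,\ n=1,\dots,k\}$, $\nu\in\{-1,1\}^k$.

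In particular, for any $q$ with $\hat q_1\cdots\hat q_k\ne0$ we have $sq\notin\cS$ and $\#\Iso(sq)=2^k$ whenever $0<s<\tau(q)=\min_n|\hat q_n|/(C\|q\|^2)$.
\end{theorem}

The last sentence is part iii) of \cite[Theorem 1.2]{KKu1}, where $\tau(q)$ is not specified. An example in Sect.~4 shows that the description by orthants fails if the exponent $2$ in \eqref{cond} is increased.

Let us compare the two proofs. In \cite{KKu1} the function $\Delta$ is expanded over sets of indices of alternating parity. The quadratic part of $\Phi$ is found by counting such sets and is then reduced to diagonal form with the help of two auxiliary matrices. The preimages are counted by proving injectivity on cones and estimating distances to the images of their boundaries.

We compute no coefficient of $\Delta$ and use its $k$ values $\Delta(\lambda_n^0,q)$ instead. Up to an additive constant, each of them is a determinant with two rows of size $O(\|q\|)$. It is then immediate that its leading term is a nonzero multiple of $\hat q_n^2$ (Lemma \ref{L2}), and the value of the multiple plays no role. After taking square roots, the equations for $\Iso(q)$ become $2^k$ fixed point problems for contractions. This gives existence and uniqueness in one step.

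Several ingredients are borrowed. The Fourier form \eqref{matrix} of the Floquet matrix is standard, see \cite[Sect.~2]{Kr}, \cite[Lemma 2.4]{Li}. Lemma \ref{L2} is first order degenerate perturbation theory, as used in \cite{vMou}, written for a determinant. Formula \eqref{F} occurs in \cite{KKu1} as a consequence of the computation just described, and is used there for the asymptotics of $h_n$. The argument for i), ii), which was already short, and the use of $\|q\|$ as a spectral invariant are taken from \cite{KKu1}; we include their proofs. Fixed point methods for inverse eigenvalue problems are classical, see e.g.\ \cite{H}.

\section{Analysis for small potentials}

From now on all potentials belong to $\Qo$. For $t\in\R$ let $\cH_t$ be the $2k$-dimensional space of complex sequences with $y_{j+2k}=e^{2ikt}y_j$, with the scalar product $\frac1{2k}\sum_1^{2k}y_j\bar w_j$. The difference expression $L$ defines a self-adjoint operator $L_t(q)$ on $\cH_t$. In the orthonormal basis $\{e^{i(t+\pi m/k)j}\}_{j\in\Z}$, $m=0,\dots,2k-1$, its matrix is
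\begin{equation}\label{matrix}
L_t(q)_{l,m}=2\cos\Big(t+\frac{\pi m}k\Big)\delta_{l,m}+c_{l-m},\qquad
c_n=\frac1{2k}\sum_{j=1}^{2k}q_je^{-i\pi nj/k}=\overline{c_{-n}}.
\end{equation}
Since $q$ is odd, $e^{i\pi n/(2k)}c_n=\frac{-i}{2k}\sum_1^{2k}q_j\sin\frac{(2j-1)\pi n}{2k}$. Comparing with \eqref{hat}, we get
\begin{equation}\label{c}
c_0=0,\qquad |c_n|^2=\kappa_n\hat q_n^2,\qquad \kappa_n=\frac{2^{\delta_{k,n}}}{4k},\qquad n=1,\dots,k.
\end{equation}
We need the classical identity
\begin{equation}\label{det}
\det(\lambda-L_t(q))=\Delta(\lambda,q)-2\cos 2kt,
\end{equation}
whose proof is recalled in Sect.~4.

\begin{lemma}\label{L1}
i) $\Delta(\lambda,q)=\Delta(\lambda,-q)=\Delta(-\lambda,q)$.

\noindent ii) If $\Delta(\cdot,p)=\Delta(\cdot,q)$, then $\|p\|=\|q\|$.
\end{lemma}

\begin{proof}
i) On $\cH_0$ the reflection $y_j\mapsto y_{1-j}$ conjugates $L_0(q)$ to $L_0(-q)$, and the map $y_j\mapsto(-1)^jy_j$ conjugates $L_0(-q)$ to $-L_0(q)$. As $\dim\cH_0$ is even, the claim follows from \eqref{det}.

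ii) By \eqref{det}, $\Delta(\cdot,q)$ determines $\Tr L_0(q)^2$. This trace equals $\Tr L_0(0)^2+\|q\|^2$: the cross term vanishes because in \eqref{matrix} the matrix $L_0(0)$ is diagonal and $c_0=0$.
\end{proof}

\begin{lemma}\label{L2}
For each $n=1,\dots,k$ there is a real number $a_n\ne0$ such that
\begin{equation}\label{exp}
\Delta(\lambda_n^0+z,q)-2(-1)^n=a_n(z^2-\kappa_n\hat q_n^2)+O\big((|z|+\|q\|)^3\big),\qquad (z,q)\to0.
\end{equation}
Moreover,
\begin{equation}\label{F}
F_n(q):=\frac{2(-1)^n-\Delta(\lambda_n^0,q)}{a_n\kappa_n}=\hat q_n^2+R_n(q),
\end{equation}
where $R_n$ is a real polynomial with no terms of degree less than $4$.
\end{lemma}

\begin{proof}
Take $t=\pi-\frac{\pi n}{2k}$. By \eqref{det}, the left side of \eqref{exp} is the determinant of $\lambda_n^0+z-L_t(q)$. By \eqref{matrix} and \eqref{c}, the off-diagonal entries of this matrix are linear in $q$, and the diagonal entries are $z+b_m$, where
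$$
b_m=2\cos\frac{\pi(2m-n)}{2k}-2\cos\frac{\pi n}{2k},\qquad m=0,\dots,2k-1.
$$
Here $b_m=0$ exactly for $m=0$ and $m=n$. Thus rows $0$ and $n$ vanish at $(z,q)=0$.

Write the determinant as a sum over permutations. If a permutation moves some $m\notin\{0,n\}$, then its term has three factors vanishing at $(z,q)=0$, from the rows $0,n,m$. The two remaining permutations contribute
$$
(z^2-|c_n|^2)\prod_{m\ne0,n}(z+b_m).
$$
This gives \eqref{exp} with $a_n=\prod_{m\ne0,n}b_m$. Setting $z=0$, we get \eqref{F} with $R_n=O(\|q\|^3)$. By Lemma \ref{L1} i) the polynomial $R_n$ is even, so it has no cubic terms either.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
With $t$ as above, $\lambda_n^-(q)$ and $\lambda_n^+(q)$ are the $n$-th and $(n+1)$-st eigenvalues of $L_t(q)$. Hence $|\lambda_n^\pm(q)-\lambda_n^0|\le\|q\|$ by the min-max principle, and \eqref{exp} with $z=\lambda_n^\pm(q)-\lambda_n^0$ gives the first formula.

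The simple zero $\lambda_n(q)$ of $\Delta'$ is a smooth even function of $q$, so $\lambda_n(q)-\lambda_n^0=O(\|q\|^2)$. As $\Delta'(\lambda_n,q)=0$, it follows that $\Delta(\lambda_n,q)=\Delta(\lambda_n^0,q)+O(\|q\|^4)$. Now \eqref{h} and \eqref{F} yield
$$
2\cosh h_n-2=(-1)^{n+1}a_n\kappa_n\hat q_n^2+O(\|q\|^4).
$$
This is the second formula, since $2\cosh h_n-2=h_n^2+O(h_n^4)$ and $a_n=\frac12\Delta''(\lambda_n^0,0)=(-1)^{n+1}k^2/\sin^2\frac{\pi n}{2k}$. \qed

\section{Proof of Theorem \ref{T2}}

The numbers $\lambda_1(q)<\dots<\lambda_k(q)=0$ have distinct squares. Therefore the Vandermonde matrix $V(q)=\{\lambda_n(q)^{2(k-m)}\}_{n,m=1}^k$ is invertible for every $q$.

\medskip
\noindent{\bf Proof of i) and ii).}
Put $H_n(q)=\Delta(\lambda_n(q),q)$ and $H=\{H_n\}_1^k$. Since the $\lambda_n$ are simple zeros of $\Delta'$, the mapping $H$ is smooth and $dH=V\,d\Phi$. So $q\in\cS$ if and only if $\det dH(q)=0$.

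Suppose that $h_n(q)=0$ for some $n\le k$. By \eqref{h}, both $(-1)^nH_n$ and $h_n$ attain their minima at $q$. Hence $dH_n(q)=0$ and $q\in\cS$, which proves ii). Also $dh_n(q)=0$ if this derivative exists, so both conditions in i) fail.

If all $h_n(q)$ are positive, then by \eqref{h} the mapping $h$ is smooth near $q$ and $dH=\diag\{2(-1)^n\sinh h_n\}\,dh$. This proves i). \qed

\medskip
\noindent{\bf Proof of iii).}
Let $F=\{F_n\}_1^k$ and $R=\{R_n\}_1^k$ be given by \eqref{F}. By definition,
\begin{equation}\label{FPhi}
F(p)=\diag\{(a_n\kappa_n)^{-1}\}\,V(0)\,(\Phi(0)-\Phi(p)),
\end{equation}
so $F$ and $\Phi$ differ by an invertible affine map. By Lemma \ref{L2} there is $K=K(k)\ge1$ such that $\|dR(p)\|\le Kr^3$ whenever $\|p\|\le2r\le2$. Take $C=2K$, let $q$ satisfy \eqref{cond}, and put
$$
r=\|q\|,\qquad \mu=\min_n|\hat q_n|,\qquad B=\{p\in\Qo:\ \|p\|\le2r\}.
$$
Then $2Kr^2<\mu\le r$. In particular $r<1$, and for all $p\in B$
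\begin{equation}\label{est}
\|dR(p)\|\le Kr^3\le\frac\mu2,\qquad \|R(p)-R(q)\|\le3Kr^4\le\frac34\mu^2.
\end{equation}

The first estimate shows that $dF(q)=2\diag\{\hat q_n\}+dR(q)$ is invertible. Thus $q\notin\cS$, and by ii) the set $\sigma(q)$ has $4k$ distinct boundary points. If $\sigma(p)=\sigma(q)$, these points are zeros of both $\Delta(\cdot,p)^2-4$ and $\Delta(\cdot,q)^2-4$. Since the Lyapunov functions are monic of degree $2k$, they coincide. Conversely, $\Delta$ determines the spectrum. By \eqref{FPhi} and Lemma \ref{L1} ii), we conclude that
\begin{equation}\label{iso}
\Iso(q)=\{p\in\Qo:\ F(p)=F(q)\}\subset B.
\end{equation}

It remains to solve the system $\hat p_n^2=F_n(q)-R_n(p)$, $n=1,\dots,k$, in $B$. Put
$$
\rho_n(p)=\sqrt{F_n(q)-R_n(p)}=\sqrt{\hat q_n^2+R_n(q)-R_n(p)},\qquad p\in B.
$$
By the second estimate in \eqref{est}, $\rho_n$ is well defined and $\frac12|\hat q_n|\le\rho_n\le2|\hat q_n|$. For $\nu\in\{-1,1\}^k$ let $T_\nu(p)$ be the potential with coordinates $\nu_n\rho_n(p)$. The upper bound for $\rho_n$ shows that $T_\nu$ maps $B$ into $B$. The lower bound gives
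$$
|\rho_n(p)-\rho_n(\tilde p)|=\frac{|R_n(p)-R_n(\tilde p)|}{\rho_n(p)+\rho_n(\tilde p)}\le\frac{|R_n(p)-R_n(\tilde p)|}\mu,\qquad p,\tilde p\in B,
$$
so that $\|T_\nu(p)-T_\nu(\tilde p)\|\le\frac12\|p-\tilde p\|$ by the first estimate in \eqref{est}. Hence $T_\nu$ has exactly one fixed point $p^\nu\in B$. Since $\rho_n>0$, it lies in the orthant with the signs $\nu$.

A point $p\in B$ solves our system if and only if $|\hat p_n|=\rho_n(p)$ for all $n$, that is, $p=T_\nu(p)$ for some $\nu$. So $\Iso(q)$ consists of the $2^k$ points $p^\nu$. Finally, for any $q$ with nonzero coordinates, $sq$ satisfies \eqref{cond} when $0<s<\tau(q)$. \qed

\medskip
\noindent{\bf Remark.} The formula for $T_\nu$ involves $q$ only through $F(q)$, which is determined by the spectrum. Thus the iterates $T_\nu^j(0)$ recover $p^\nu$ from $\sigma(q)$ and $\nu$, with an error of at most $2^{-j}\|q\|$.

\section{Appendix}

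\noindent{\bf Proof of \eqref{det}.}
By \eqref{matrix} both sides are continuous in $t$, so we may assume that $e^{2ikt}\ne\pm1$. The map $y\mapsto(y_1,y_0)^T$ identifies $\ker(\lambda-L_t(q))$ with $\ker(e^{2ikt}-M(\lambda,q))$. As $\det M=1$, the last space is one-dimensional if $\Delta(\lambda,q)=2\cos2kt$ and is trivial otherwise. Hence the self-adjoint operator $L_t(q)$ has $2k$ distinct eigenvalues. They are zeros of both sides of \eqref{det}, which are monic polynomials of degree $2k$. \qed

\medskip
\noindent{\bf The exponent in \eqref{cond}.}
This example is not used above. Let $k=3$. For $p=(a,b,c,-c,-b,-a)$, formula \eqref{hat} and multiplication of the six factors of $M$ give
$$
\hat p=\Big(\tfrac1{\sqrt3}(a+2b+c),\ a-c,\ \sqrt{\tfrac23}\,(a-b+c)\Big),
$$
$$
\Delta(1,p)-2=(a-c)^2+a^2c^2+2abc(a+c)-a^2b^2c^2.
$$
Let $q$ correspond to $(a,b,c)=(s^2,3s,-s^2)$ with small $s>0$. Then $\hat q=(2\sqrt3\,s,\,2s^2,\,-\sqrt6\,s)$ and $\Delta(1,q)-2=4s^4+O(s^8)$. The matrix $dF(q)=2\diag\{\hat q_n\}+O(s^3)$ is invertible, so \eqref{iso} holds by the same argument as before. Thus every $p\in\Iso(q)$ satisfies $\Delta(\cdot,p)=\Delta(\cdot,q)$ and $\hat p_n^2=\hat q_n^2+O(s^4)$.

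If such a $p$ had $\hat p_1,\hat p_3>0$, it would correspond to $(a,b,c)=(2s,s,2s)+O(s^2)$. Then $\Delta(1,p)-2\ge48s^4+O(s^5)$, which is impossible for small $s$. So $\Iso(q)$ misses at least two orthants, although $\min_n|\hat q_n|/\|q\|^2\to\frac19$ as $s\to0$.

\end{document}
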